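\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\CP}{\C P^n_\lambda}
\newcommand{\Vn}{\mathcal V^n_{\lambda,\C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lema}[prop]{Lemma}
\newtheorem*{teosin}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{ob}{Remark}

\title[A short proof of the tube formulas]{A short proof of the tube formulas for valuations in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the tube formulas of Solanes and Trillo for the invariant valuations of a complex space form. These valuations are identified with homogeneous polynomials in three closed $2$-forms on the sphere bundle. Passing to a tube then becomes a linear change of the three variables.
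\end{abstract}

\maketitle
\tablecontents

\section{Introduction}

Let $A_t$ be the set of points within distance $t$ of a set $A$. When $A\subset\R^m$ is a convex body, Steiner's theorem says that $\vol(A_t)$ is a polynomial in $t$. For small $t$, the same was proved by Weyl \cite{Weyl} for submanifolds and by Federer \cite{Federer} for sets of positive reach. Among curved ambient spaces, Weyl treated the sphere, and Gray and Vanhecke \cite{GV} the symmetric spaces of rank one.

One can ask for such a formula with the volume replaced by any smooth valuation, in the sense of Alesker \cite{AleskerSurvey}. Consider the complex space form $\CP$ of holomorphic curvature $4\lambda$. Its invariant valuations form a finite-dimensional space $\Vn$, described in \cite{AleskerUn,BF} for $\lambda=0$ and in \cite{AGS,BFS} in general. Solanes and Trillo \cite{ST} introduced operators $\T_t$ on valuations such that $\T_t\mu(A)=\mu(A_t)$ whenever $A$ is compact of positive reach and $t$ is small. Their main result determines $\T_t$ on $\Vn$ by means of explicit valuations $\sigma^\lambda_{k,r}$, defined in \eqref{eq:sigma} below.

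\begin{teosin}[{\cite[Theorem 6.1]{ST}}]
Let $n\geq1$ and $\lambda\in\R$. The valuations $\sigma_{k,r}^\lambda$ with $0\le 2r\le n$ and $2r\le k\le 2n-2r$ form a basis of $\Vn$, and for all $t\ge0$
\begin{equation}\label{eq:main}
\T_t\sigma_{k,r}^{\lambda}=\sum_{j=0}^{2n-4r}\phi_{2n-4r,k-2r,j}^\lambda(t)\,\sigma_{j+2r,r}^{\lambda},
\end{equation}
where
\begin{equation}\label{eq:phi}
\phi_{m,i,j}^\lambda(t)=\sum_{h=0}^{j}(-\lambda)^{j-h}\binom{m-j}{i-h}\binom{j}{h}\sin_\lambda^{i+j-2h}(t)\cos_\lambda^{m-i-j+2h}(t).
\end{equation}
\end{teosin}

Here $\sin_\lambda$ solves $f''=-\lambda f$ with $f(0)=0$, $f'(0)=1$, and $\cos_\lambda=\sin_\lambda'$. Terms with a vanishing binomial coefficient are omitted. (The introduction of \cite{ST} prints the upper limit in \eqref{eq:main} as $n$; we follow Theorem 6.1 there.)

The proof in \cite{ST}, which is the only one known to us, has three stages. First, the derivative $\partial$ of $\T_t$ at $t=0$ is computed on each element of a basis of $\Vn$. This takes the differentials of two families of $(2n-1)$-forms, the linear relations among their integrals, and a three-term cancellation. Next, the outcome is recognized as a conjugate of $\Lambda-\lambda L$, where $\Lambda$ and $L$ generate the $\mathfrak{sl}_2$-action that Bernig and Fu \cite{BF} built in the flat case using the Alesker product. Finally, the Lefschetz decomposition of \cite{BF} is invoked, and a differential equation is solved in each irreducible summand.

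\medskip
In this paper we replace the first two stages and the Lefschetz decomposition by one observation. The sphere bundle of $\CP$ carries three \emph{closed} invariant $2$-forms whose span is preserved by the geodesic flow. A homogeneous polynomial $p(X,Y,Z)$ of degree $n$ in these forms defines a valuation $[p]$, and each invariant valuation arises exactly once. The Leibniz rule gives
\begin{equation}\label{eq:intro}
\T_t[p]=[e^{tD}p],
\end{equation}
where $D$ is the derivation with $DX=-\lambda Y$, $DY=2(X-\lambda Z)$, $DZ=Y$. Now regard $X,Y,Z$ as the coefficients of the binary quadratic form $Q=y^2X+xyY+x^2Z$. Then $e^{tD}$ acts by a linear substitution of determinant one in $(x,y)$, so it fixes $\Delta=4XZ-Y^2$. The coefficients of $\Delta^rQ^{n-2r}$ give the basis $\sigma^\lambda_{k,r}$, and \eqref{eq:main} is the binomial theorem.

For $\lambda=0$, the description of invariant valuations by polynomials in three $2$-forms, and of $\partial$ by a Lie derivative, is due to Bernig and Fu \cite{BF}. Our contribution is to show that it holds in every curvature once one of the forms is corrected by a multiple of the contact form, and to read off the theorem from it. The correction is suggested by the structure equations of Park \cite{Park}. The exact form in Lemma \ref{lem:welldef} is adapted from the proof of \cite[Prop.~2.7]{AGS}. Sorting polynomials by powers of the discriminant is classical invariant theory (cf.\ \cite[\S11.3]{FH}), and the multiplicativity of the flow of a derivation is also used in \cite{ST}, in two variables.

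\medskip
Section \ref{sec:back} states the results that we take from the literature: the regularity of sets of positive reach, the kernel theorem for smooth valuations, the curvature tensor of $\CP$, and a basis of $\Vn$. The original proof rests on these as well. No result of \cite{ST} is assumed, so Section \ref{sec:tubes} reproves the general properties of $\T_t$ that we need. Section \ref{sec:model} proves \eqref{eq:intro}, and Section \ref{sec:formulas} deduces the theorem.

\section{Background}\label{sec:back}

\subsection{Valuations}
Let $M$ be a complete oriented riemannian manifold of dimension $m$, with unit tangent bundle $\pr\colon SM\to M$. We write $T$ for the geodesic vector field on $SM$ and $F_t$ for its flow. This flow preserves the contact form $\alpha$, given at $v\in SM$ by $\alpha(\xi)=\langle v,d\pr(\xi)\rangle$.

A compact set $A\subset M$ has \emph{positive reach} if every point close enough to $A$ is joined to $A$ by a unique shortest geodesic. The unit vectors with which these geodesics leave $A$ form the \emph{normal cycle} $N(A)\subset SM$. Let $d_A$ be the distance to $A$, so that $A_t=\{d_A\le t\}$.

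\begin{prop}[{\cite[Satz 3.3, Korollar 2.7]{Kleinjohann}}]\label{prop:reach}
Let $A$ be compact of positive reach. Then $N(A)$ is a compact oriented Lipschitz submanifold of $SM$ without boundary, and there is $r_A>0$ with the following properties. The function $d_A$ is $C^1$ on $\{0<d_A<r_A\}$. For $0<t<r_A$, the map $\pr\circ F_t$ is an orientation preserving bilipschitz homeomorphism from $N(A)$ onto $\partial A_t=\{d_A=t\}$, and $F_t(v)$ is the gradient of $d_A$ at $\pr(F_t(v))$ for all $v\in N(A)$.
\end{prop}

In particular $\alpha$ vanishes on $F_t(N(A))$, and hence on $N(A)$. A \emph{smooth valuation} is a functional on compact sets of positive reach of the form
\[
\llbracket\psi,\eta\rrbracket(A)=\int_{N(A)}\psi+\int_A\eta,\qquad \psi\in\Omega^{m-1}(SM),\quad\eta\in\Omega^m(M),
\]
with complex-valued forms. It does not change if an exact form or a multiple of $\alpha$ is added to $\psi$. The following part of the kernel theorem will serve only to check that $\T_t$ is well defined.

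\begin{prop}[\cite{BB}]\label{prop:kernel}
If $\llbracket\psi,\eta\rrbracket=0$, then $d(\psi+\alpha\wedge\rho)+\pr^*\eta=0$ for some $\rho\in\Omega^{m-2}(SM)$.
\end{prop}

\subsection{Complex space forms}
Let $M=\CP$, with complex structure $J$ and K\"ahler form $\kappa(a,b)=\langle Ja,b\rangle$. Its volume form is $\kappa^n/n!$, and its curvature tensor is \cite[Ch.~IX, \S7]{KN}
\begin{equation}\label{eq:curv}
R(a,b)v=\lambda\big(\langle b,v\rangle a-\langle a,v\rangle b+\langle Jb,v\rangle Ja-\langle Ja,v\rangle Jb-2\langle Ja,b\rangle Jv\big).
\end{equation}
The space $\Vn$ consists of the smooth valuations invariant under the isometry group if $\lambda\neq0$, and under $U(n)\ltimes\C^n$ if $\lambda=0$.

The Levi-Civita connection splits $\xi\in T_vSM$ into a horizontal part $\xi_H=d\pr(\xi)$ and a vertical part $\xi_V$, both in $T_{\pr(v)}M$. The standard invariant forms on $SM$ (cf.\ \cite{Park,BF,AGS}) are
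\begin{gather*}
\beta(\xi)=\kappa(v,\xi_H),\qquad \gamma(\xi)=\kappa(v,\xi_V),\\
\theta_0(\xi,\zeta)=\kappa(\xi_V,\zeta_V),\qquad
\theta_1(\xi,\zeta)=\kappa(\xi_V,\zeta_H)+\kappa(\xi_H,\zeta_V),\qquad
\theta_2=\pr^*\kappa .
\end{gather*}
Let $\omega_j$ be the volume of the unit ball of $\R^j$. For $\max\{0,k-n\}\le q\le k/2\le n$ put
\[
c_{k,q}=\frac1{(n-k+q)!\,(k-2q)!\,q!\,\omega_{2n-k}}
\]
and
\begin{align*}
\beta_{k,q}&=c_{k,q}\,\beta\wedge\theta_0^{n-k+q}\wedge\theta_1^{k-2q-1}\wedge\theta_2^q &&(k>2q),\\
\gamma_{2q,q}&=\tfrac12c_{2q,q}\,\gamma\wedge\theta_0^{n-q-1}\wedge\theta_2^q &&(q<n).
\end{align*}
Following \cite{BFS}, let $\mu^\lambda_{k,q}=\llbracket\beta_{k,q},0\rrbracket$ for $k>2q$, and
\begin{equation}\label{eq:mu2qq}
\mu^\lambda_{2q,q}=\sum_{j=q}^{n-1}\Big(\frac\lambda\pi\Big)^{j-q}\frac{j!}{q!}\,\llbracket\gamma_{2j,j},0\rrbracket+\Big(\frac\lambda\pi\Big)^{n-q}\frac{n!}{q!}\,\vol .
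\end{equation}

\begin{prop}[\cite{BF,AGS,BFS}]\label{prop:basis}
The $\mu^\lambda_{k,q}$ with $\max\{0,k-n\}\le q\le k/2\le n$ form a basis of $\Vn$.
\end{prop}

This is \cite[Prop.~2.11]{AGS}, up to the triangular change of basis \eqref{eq:mu2qq}. The \emph{Tasaki valuations} are $\tau^\lambda_{k,i}=\sum_q\binom qi\mu^\lambda_{k,q}$, with $q$ in the range above. Finally, for $0\le2r\le n$ and $2r\le k\le 2n-2r$, the valuations of the main theorem are
\begin{equation}\label{eq:sigma}
\sigma^\lambda_{k,r}=\omega_{2n-k}\sum_{i=0}^r b_i\binom{k-2i}{2r-2i}\tau^\lambda_{k,i},
\end{equation}
where, with $(-1)!!=1$,
\[
b_i=(-1)^{r+i}\,\frac{(2n-4r+1)!!\,(2r-2i-1)!!}{(2n-2r-2i+1)!!}.
\]
In the notation of \cite{ST}, this is $\frac{\omega_{2n-k}}{(k-2r)!}\pi^\lambda_{k,r}$ written out.

\section{Tubes in riemannian manifolds}\label{sec:tubes}

The definition and the proposition in this section come from \cite[\S4]{ST}.

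\begin{defi}[Tubular operator]
For $t\ge0$ let
\begin{equation}\label{eq:defT}
\T_t\llbracket\psi,\eta\rrbracket=\left\llbracket F_t^*\psi+\int_0^tF_u^*\,i_T\,\pr^*\eta\;du,\ \eta\right\rrbracket .
\end{equation}
\end{defi}

\begin{prop}\label{prop:T}
Let $\mu=\llbracket\psi,\eta\rrbracket$, and let $A$ be compact of positive reach.
\begin{enumerate}[i)]
\item The valuation $\T_t\mu$ depends only on $\mu$ and $t$.
\item $\frac d{dt}\T_t\mu(A)=\T_t\llbracket i_T(d\psi+\pr^*\eta),0\rrbracket(A)$.
\item $\T_t\mu(A)=\mu(A_t)$ for small $t\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $\mu_t$ the right hand side of \eqref{eq:defT}. Since $N(A)$ has no boundary, Cartan's formula gives
\begin{equation}\label{eq:cartan}
\frac d{dt}\mu_t(A)=\int_{N(A)}F_t^*\,i_T(d\psi+\pr^*\eta).
\end{equation}
Suppose $\mu=0$. Adding a multiple of $\alpha$ to $\psi$ does not affect $\mu_t$, so by Proposition \ref{prop:kernel} we may assume $d\psi+\pr^*\eta=0$. Then $\mu_t=\mu_0=0$. This proves i), and ii) is \eqref{eq:cartan}.

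Let $t>0$ be small. Outside $A_t$ we have $d_{A_t}=d_A-t$, so the shortest geodesics from $A_t$ are the final segments of those from $A$. Hence $A_t$ has positive reach and $N(A_t)=F_t(N(A))$, orientations included. By Proposition \ref{prop:reach}, the map $(u,v)\mapsto\pr(F_u(v))$ is an orientation preserving Lipschitz bijection from $(0,t]\times N(A)$ onto $A_t\setminus A$. It pulls $\eta$ back to $du\wedge F_u^*i_T\pr^*\eta$, and iii) follows by changing variables.
\end{proof}

\section{A polynomial model for invariant valuations}\label{sec:model}

\subsection{Three closed forms}
From now on $M=\CP$. Let $\mathcal P_d\subset\C[X,Y,Z]$ be the space of homogeneous polynomials of degree $d$, and put
\[
W=2(X-\lambda Z).
\]
Since $2$-forms commute, there is an algebra homomorphism $p\mapsto\widehat p$ from $\C[X,Y,Z]$ to $\Omega^*(SM)$ with
\[
\widehat X=\theta_0-\lambda\,\alpha\wedge\beta,\qquad \widehat Y=\theta_1,\qquad \widehat Z=\theta_2 .
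\]
The term $\lambda\,\alpha\wedge\beta$ is invisible on normal cycles, but it makes $\widehat X$ closed. Indeed, the structure equations of \cite{Park,AGS} take the following form.

\begin{lema}\label{lem:structure}
We have
\begin{align}
\widehat Y&=d\beta, & \widehat W&=d\gamma, & \widehat Z&=\pr^*\kappa,\label{eq:d}\\
i_T\widehat X&=-\lambda\beta, & i_T\widehat Y&=\gamma, & i_T\widehat Z&=\beta.\label{eq:iT}
\end{align}
In particular, $\widehat p$ is closed for every polynomial $p$.
\end{lema}

\begin{proof}
At $v\in SM$ we have $T_H=v$ and $T_V=0$, which gives \eqref{eq:iT}. As $\kappa$ is parallel and the connection is torsion free,
\begin{align*}
d\beta(\xi,\zeta)&=\kappa(\xi_V,\zeta_H)-\kappa(\zeta_V,\xi_H)=\theta_1(\xi,\zeta),\\
d\gamma(\xi,\zeta)&=2\theta_0(\xi,\zeta)+\langle Jv,R(\xi_H,\zeta_H)v\rangle.
\end{align*}
By \eqref{eq:curv} the last term equals $-2\lambda(\alpha\wedge\beta+\theta_2)(\xi,\zeta)$, which proves \eqref{eq:d}. The final claim holds because $Y,W,Z$ generate $\C[X,Y,Z]$.
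\end{proof}

\subsection{From polynomials to valuations}
Using $Y,W,Z$ as variables, every $p\in\mathcal P_n$ can be written as
\begin{equation}\label{eq:decomp}
p=Yf+Wg+aZ^n,\qquad f,g\in\mathcal P_{n-1},\quad a\in\C .
\end{equation}

\begin{defi}\label{def:bracket}
For $p$ as in \eqref{eq:decomp}, let $[p]=\llbracket\beta\wedge\widehat f+\gamma\wedge\widehat g,\ a\kappa^n\rrbracket$.
\end{defi}

\begin{lema}\label{lem:welldef}
The valuation $[p]$ does not depend on the choice of \eqref{eq:decomp}.
\end{lema}

\begin{proof}
The constant $a$ is unique, and $(f,g)$ is unique up to adding $(Wh,-Yh)$ with $h\in\mathcal P_{n-2}$. By \eqref{eq:d}, this changes $\beta\wedge\widehat f+\gamma\wedge\widehat g$ by the exact form
\[
(\beta\wedge d\gamma-\gamma\wedge d\beta)\wedge\widehat h=-d(\beta\wedge\gamma\wedge\widehat h).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:iso}
We have
\begin{equation}\label{eq:monomials}
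\mu^\lambda_{k,q}=c_{k,q}\,[X^{n-k+q}Y^{k-2q}Z^q].
\end{equation}
Hence $p\mapsto[p]$ is a linear isomorphism from $\mathcal P_n$ onto $\Vn$.
\end{prop}

\begin{proof}
Recall that $\widehat X\equiv\theta_0$ modulo $\alpha$. If $k>2q$, the monomial has the form $Yf$, and \eqref{eq:monomials} is the definition of $\mu^\lambda_{k,q}$. If $k=2q$, use the telescoping sum
\[
X^{n-q}Z^q=\frac W2\sum_{j=q}^{n-1}\lambda^{j-q}X^{n-j-1}Z^j+\lambda^{n-q}Z^n .
\]
Since $c_{2j,j}^{-1}=j!\,\pi^{n-j}$ and $[Z^n]=n!\,\vol$, this turns the right hand side of \eqref{eq:monomials} into \eqref{eq:mu2qq}. Each monomial of degree $n$ occurs exactly once in \eqref{eq:monomials}, so the last claim follows from Proposition \ref{prop:basis}.
\end{proof}

\subsection{The tubular operator}
Consider the derivation
\[
D=Y(\partial_Z-\lambda\partial_X)+W\partial_Y
\]
of $\C[X,Y,Z]$, where partial derivatives refer to the variables $X,Y,Z$. It preserves each $\mathcal P_d$, so $e^{tD}$ is defined, and it is an algebra automorphism by the Leibniz rule.

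\begin{teo}\label{teo:flow}
For all $p\in\mathcal P_n$ and $t\geq0$ we have $\T_t[p]=[e^{tD}p]$.
\end{teo}

\begin{proof}
Let $(\psi,\eta)$ be the pair of forms in Definition \ref{def:bracket}. By \eqref{eq:d} we have $d\psi+\pr^*\eta=\widehat p$, and by \eqref{eq:iT}
\[
i_T\widehat p=\beta\wedge\big(\widehat{\partial_Zp}-\lambda\,\widehat{\partial_Xp}\big)+\gamma\wedge\widehat{\partial_Yp}.
\]
This is the form that Definition \ref{def:bracket} assigns to $Dp$. Thus $\llbracket i_T\widehat p,0\rrbracket=[Dp]$. Fix $A$, and consider the linear functionals $\ell_t(p)=\T_t[p](A)$ on the finite-dimensional space $\mathcal P_n$. Proposition \ref{prop:T} ii) now says $\frac d{dt}\ell_t=\ell_t\circ D$, whence $\ell_t=\ell_0\circ e^{tD}$.
\end{proof}

\section{Tube formulas in $\CP$}\label{sec:formulas}

\subsection{Binary quadratic forms}
Let $x,y$ be auxiliary variables, and put
\[
Q(x,y)=y^2X+xyY+x^2Z,\qquad \Delta=4XZ-Y^2 .
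\]
We abbreviate $s=\sin_\lambda(t)$ and $c=\cos_\lambda(t)$.

\begin{lema}\label{lem:Q}
We have $e^{tD}\Delta=\Delta$ and $e^{tD}Q(x,y)=Q(cx-\lambda sy,\ sx+cy)$.
\end{lema}

\begin{proof}
From $DX=-\lambda Y$, $DY=2(X-\lambda Z)$ and $DZ=Y$ we get $D\Delta=0$ and $DQ=(x\partial_y-\lambda y\partial_x)Q$. The curve $(x_t,y_t)=(cx-\lambda sy,\,sx+cy)$ starts at $(x,y)$ and satisfies $x_t'=-\lambda y_t$, $y_t'=x_t$. Hence $\frac d{dt}Q(x_t,y_t)=DQ(x_t,y_t)$, as required.
\end{proof}

For $0\le 2r\le n$, define polynomials $p_{k,r}\in\mathcal P_n$ by
\begin{equation}\label{eq:gen}
\Delta^r\,Q(x,y)^{n-2r}=\sum_{k=2r}^{2n-2r}p_{k,r}\,x^{k-2r}y^{2n-2r-k}.
\end{equation}

\begin{teo}\label{teo:main}
The valuations $[p_{k,r}]$ form a basis of $\Vn$, and
\[
\T_t[p_{k,r}]=\sum_{j=0}^{2n-4r}\phi^\lambda_{2n-4r,k-2r,j}(t)\,[p_{j+2r,r}].
\]
\end{teo}

\begin{proof}
Put $m=2n-4r$ and apply $e^{tD}$ to \eqref{eq:gen}. By Lemma \ref{lem:Q},
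\[
\sum_{i=0}^m\big(e^{tD}p_{i+2r,r}\big)\,x^iy^{m-i}=\sum_{j=0}^mp_{j+2r,r}\,(cx-\lambda sy)^j(sx+cy)^{m-j}.
\]
The coefficient of $x^iy^{m-i}$ in $(cx-\lambda sy)^j(sx+cy)^{m-j}$ is
\[
\sum_h\binom jhc^h(-\lambda s)^{j-h}\binom{m-j}{i-h}s^{i-h}c^{m-j-i+h}=\phi^\lambda_{m,i,j}(t),
\]
so the formula follows from Theorem \ref{teo:flow}.

The number of the $p_{k,r}$ is $\sum_r(2n-4r+1)=\binom{n+2}2=\dim\mathcal P_n$. By Proposition \ref{prop:iso}, it remains to see that they are linearly independent. Given a nontrivial relation, let $r$ be the least second index occurring in it. Divide the relation by $\Delta^r$ and substitute $(X,Y,Z)=(1,2z,z^2)$. This sends $\Delta$ to $0$ and $Q$ to $(y+zx)^2$. Thus the terms with larger second index disappear, while $p_{k,r}/\Delta^r$ becomes $\binom{2n-4r}{k-2r}z^{k-2r}$. These monomials are linearly independent, a contradiction.
\end{proof}

\subsection{Expression in Tasaki valuations}
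Theorem \ref{teo:main} already provides a basis satisfying \eqref{eq:main}. To complete the proof of the main theorem, we check that it is the particular basis \eqref{eq:sigma}, up to nonzero factors independent of $k$.

\begin{prop}\label{prop:sigma}
We have $\sigma^\lambda_{k,r}=C_{n,r}\,[p_{k,r}]$, where
\[
C_{n,r}=\frac{(2n-4r+1)!!}{2^r\,r!\,(n-2r)!\,(2n-2r+1)!!}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:monomials} we have $\omega_{2n-k}\tau^\lambda_{k,i}=[t_{k,i}]$, where
\[
t_{k,i}(X,Y,Z)=\sum_q\binom qi\frac{X^{n-k+q}\,Y^{k-2q}\,Z^q}{(n-k+q)!\,(k-2q)!\,q!}.
\]
We begin with the case $k=2r$, which is the identity
\begin{equation}\label{eq:lowest}
\sum_{i=0}^rb_i\,t_{2r,i}(X,Y,Z)=C_{n,r}\,\Delta^rX^{n-2r}.
\end{equation}
For $i+q\le r$ put $e_{i,q}=(-1)^i\frac{(2r-2i-2q-1)!!}{(2n-2r-2i+1)!!}$. If $i+q<r$, then
\[
e_{i,q}+e_{i+1,q}=-2(n-2r+q+1)\,e_{i,q+1}.
\]
Iterating this relation gives
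\[
\sum_i\binom qie_{i,0}=(-2)^q\,\frac{(n-2r+q)!}{(n-2r)!}\,e_{0,q},\qquad 0\le q\le r.
\]
Now $b_i=(-1)^r(2n-4r+1)!!\,e_{i,0}$ and $(2r-2q)!=2^{r-q}(r-q)!\,(2r-2q-1)!!$. Hence the coefficient of $X^{n-2r+q}Y^{2r-2q}Z^q$ on the left of \eqref{eq:lowest} is
\[
\frac{\sum_i\binom qib_i}{(n-2r+q)!\,(2r-2q)!\,q!}=C_{n,r}\binom rq4^q(-1)^{r-q},
\]
which proves \eqref{eq:lowest}.

The general case follows by a translation. By the multinomial theorem,
\[
\sum_kt_{k,i}\,z^{k-2i}=\frac{Z^i(X+zY+z^2Z)^{n-i}}{i!\,(n-i)!}.
\]
On the right hand side, replacing $z$ by $x+z$ has the same effect as replacing $X,Y$ by $\widetilde X=Q(x,1)$ and $\widetilde Y=Y+2xZ$. Comparing coefficients of $z^{2r-2i}$, we find
\[
\sum_{k\ge2r}\binom{k-2i}{2r-2i}t_{k,i}\,x^{k-2r}=t_{2r,i}(\widetilde X,\widetilde Y,Z).
\]
Multiply by $b_i$ and sum over $i$. Since $4\widetilde XZ-\widetilde Y^2=\Delta$, identity \eqref{eq:lowest} gives
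\[
\sum_{k\ge2r}\ \sum_{i=0}^rb_i\binom{k-2i}{2r-2i}t_{k,i}\,x^{k-2r}=C_{n,r}\,\Delta^r\,Q(x,1)^{n-2r}.
\]
In view of \eqref{eq:sigma} and \eqref{eq:gen}, the coefficients of $x^{k-2r}$ give the statement.
\end{proof}

\begin{ob}
No change of basis is needed to obtain the tube formula of a given valuation. By Theorem \ref{teo:flow} and Lemma \ref{lem:Q}, we have $\T_t[p]=[p(X_t,Y_t,Z_t)]$, where
\begin{align*}
X_t&=c^2X-\lambda sc\,Y+\lambda^2s^2Z,\\
Y_t&=2sc\,X+(c^2-\lambda s^2)Y-2\lambda sc\,Z,\\
Z_t&=s^2X+sc\,Y+c^2Z .
\end{align*}
For instance, $\T_t\mu^\lambda_{k,q}=c_{k,q}[X_t^{n-k+q}Y_t^{k-2q}Z_t^q]$. Taking $p=Z^n/n!$ gives the formula $\T_t\vol=\sum_js^{2n-j}c^j\sigma^\lambda_{j,0}$ of \cite[Theorem 4.3]{BFS}.
\end{ob}

\begin{ob}
The model also explains the operator $\Lambda-\lambda L$ in \cite[Theorem 4.11]{ST}. We have
\[
D=(Y\partial_Z+2X\partial_Y)-\lambda\,(Y\partial_X+2Z\partial_Y).
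\]
In the basis $X^iY^jZ^q/(i!\,j!\,q!)$ of $\mathcal P_n$, the two derivations in parentheses have the matrices that \cite[Lemma 5.2]{BF} gives for $\Lambda$ and $L$ in the basis $\mu^0_{j+2q,q}$.
\end{ob}

\end{document}
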